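\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}

\begin{document}
\title{A short proof of the admissible path theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Gao, Huo, Liu and Ma proved that if all vertices of a $2$-connected graph, except possibly $x$ and $y$, have degree at least $k+1$, then $x$ and $y$ are joined by $k$ paths whose lengths are at least two and form an arithmetic progression with difference one or two. From this they derived conjectures of Thomassen, of Dean, and of Sudakov and Verstra\"ete. We give a short, self-contained proof of their theorem. The key is to prove slightly more: the $k$ paths can be chosen to end with the same edge.
\end{abstract}

\section{Introduction}
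Many exact results on cycle lengths in graphs of given minimum degree, connectivity or chromatic number rest on one theorem about paths, due to Gao, Huo, Liu and Ma \cite{GHLM}. Its known proofs require a long case analysis. In this paper we show that a stronger induction hypothesis removes nearly all of the cases.

Throughout, $k$ is a positive integer, and the length of a path or cycle is its number of edges. By a {\it progression} we mean a non-empty finite set of integers in arithmetic progression with difference one or two. We call $k$ paths, or $k$ cycles, {\it admissible} if their lengths are at least two and form a progression of size $k$.

\subsection{Admissible paths and cycles}
Answering a question of Erd\H{o}s, Bondy and Vince \cite{BV} showed that minimum degree three forces two admissible cycles. Fan \cite{Fan} obtained longer progressions from a linear bound on the minimum degree. Liu and Ma \cite{LM} found the optimal bound for bipartite graphs, and conjectured that minimum degree $k+1$ forces $k$ admissible cycles in every graph. The main theorem of \cite{GHLM} settled this conjecture.

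\begin{theo}[Gao, Huo, Liu and Ma {\cite[Theorem 1.2]{GHLM}}]\label{thm:GHLM}
Suppose that $x\neq y$ are vertices of a $2$-connected graph $G$, and that $d_G(v)\geq k+1$ for all $v\in V(G)\setminus\{x,y\}$. Then $G$ has $k$ admissible paths from $x$ to $y$.
\end{theo}

We prove the following strengthening, which we have not found in the literature.

\begin{theo}\label{thm:main}
Under the hypotheses of Theorem \ref{thm:GHLM}, the graph $G$ has $k$ admissible paths from $x$ to $y$ with a common last edge.
\end{theo}

By symmetry one may ask for a common first edge instead. One cannot ask for both when $k\geq 2$: in $K_{k+2}$, distinct paths sharing their first and last edges have lengths in $\{3,\ldots,k+1\}$, a set of size $k-1$.

The conjecture of Liu and Ma follows just as in \cite{GHLM}.

\begin{cor}
A graph of minimum degree at least $k+1$ has $k$ admissible cycles.
\end{cor}

\begin{proof}
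Take an end-block $B$, which is $2$-connected, and an edge $xy$ of $B$ such that no vertex of $B-x$ is a cut-vertex of the graph. Apply Theorem \ref{thm:main} to $B$ and close each path with $xy$.
\end{proof}

The other applications in \cite{GHLM}, on cycle lengths modulo $k$ and on cycles of consecutive lengths, use a version of Theorem \ref{thm:GHLM} for rooted graphs. Our Theorem \ref{thm:rooted} contains that version, so those deductions apply unchanged, and we do not repeat them.

\subsection{Earlier proofs and the new ingredient}
The proof in \cite{GHLM} develops the method of \cite{LM} and takes the case $k=2$ from \cite{Fan}. It chooses a maximal clique, a maximal complete bipartite graph or a related dense subgraph containing $x$, called a core. It applies induction outside the core, and recovers the missing lengths inside it. Chiba, Ota and Yamashita \cite{COY} extended this analysis to allow one more vertex of small degree; we do not reprove their extension. Cores, including sparse ones, also appear in the recent work \cite{BGLP,LMZ} on graphs of minimum degree $k$.

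We keep the following from \cite{LM,GHLM}: induction on rooted graphs, the passage to an end-block with a new root attached, the addition of progressions, and the contraction of the neighbourhood of $x$ when $x$ lies on no short cycle. Our treatment of $4$-cycles uses paths similar to those in \cite[Lemma 3.6]{GHLM}.

The new ingredient is the common edge. In the earlier proofs, the paths given by induction may leave the core at different vertices, and all these vertices must be reachable from $x$ with the same set of lengths. An end-block beyond the core need not have suitable vertices, and this accounts for many of the cases. Our induction hypothesis can be applied {\it backwards}, giving paths that all leave the core at one vertex. This disposes of every end-block not containing $y$ in a single step (Lemma \ref{lem:cut}). Maximal cores then become unnecessary: an edge, a path of length two, a $4$-cycle and a star suffice.

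Section \ref{sec:prelim} fixes notation and records two elementary facts. Section \ref{sec:paths} contains the proof of Theorem \ref{thm:main}, which relies on no earlier result about path or cycle lengths.

\section{Preliminaries}\label{sec:prelim}
Graphs are finite and simple. We write $N(v)$ for the neighbourhood of a vertex $v$, and $N[v]=N(v)\cup\{v\}$. For a vertex set $X$, we let $N(X)$ be the set of vertices outside $X$ with a neighbour in $X$, and we put $d_X(v)=|N(v)\cap X|$. An {\it end-block} is a block containing at most one cut-vertex of the graph.

Following \cite{LM,GHLM}, a {\it rooted graph} $(G,x,y)$ consists of a graph $G$ and two distinct vertices $x,y$, its {\it roots}. It is {\it $2$-connected} if the graph $G+xy$, obtained by adding the edge $xy$ if it is absent, is $2$-connected. Its {\it minimum degree} is the least degree in $G$ of a vertex other than the roots. Neither notion depends on the order of the roots.

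If $(G,x,y)$ is $2$-connected, then its minimum degree is at least two, and both $G$ and $G-x$ are connected. Moreover,
\begin{equation}\label{eq:two}
|N(D)|\geq 2\quad\text{for every non-empty }D\subseteq V(G)\setminus\{x,y\},
\end{equation}
since otherwise $N(D)$ would be a set of at most one vertex separating $D$ from a root in $G+xy$.

The second fact is the observation behind \cite[Lemma 3.2]{GHLM}.

\begin{lem}\label{lem:sum}
If $L$ and $M$ are progressions, then $L+M=\{\ell+m:\ell\in L,\ m\in M\}$ is a progression of size at least $|L|+|M|-1$.
\end{lem}

\begin{proof}
This is clear if one of the sets is a singleton or if their differences agree. Otherwise we may assume that $L$ has difference one, $M$ has difference two, and $|L|\geq 2$. Then $L+M$ consists of $|L|+2|M|-2$ consecutive integers.
\end{proof}

\section{Admissible paths}\label{sec:paths}
Theorem \ref{thm:main} is a special case of the following statement.

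\begin{theo}\label{thm:rooted}
For every $k\geq 1$, every $2$-connected rooted graph $(G,x,y)$ of minimum degree at least $k+1$ has $k$ admissible paths from $x$ to $y$ with a common last edge.
\end{theo}

Suppose that this fails, and fix a counterexample $(G,x,y)$ with $|V(G)|$ minimum over all values of $k$. The edge $xy$ lies on a cycle of $G+xy$, so $k\geq 2$. Deleting this edge from $G$ does not affect the hypotheses, so we may assume that $xy\notin E(G)$.

Let $X$ be a vertex set with $x\in X$ and $y\notin X$. Denote by $C_X$ the component of $G-X$ containing $y$. For $v\notin X\cup\{y\}$, let $L_X(v)$ be the set of lengths of paths from $x$ to $v$ in $G[X\cup\{v\}]$. We call such a set $X$ {\it good} if, for every $v\notin X\cup\{y\}$ with a neighbour in $X$,
\[
L_X(v)\text{ contains a progression of size }d_X(v).
\]
The progression may depend on $v$. When $G[X]$ is connected, only the vertices with $d_X(v)\geq 2$ need to be checked.

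\subsection{Two reductions}
The minimality of $G$ is used only in the next lemma, once in each direction.

\begin{lem}\label{lem:ind}
Let $x\in X\subseteq V(G)\setminus\{y\}$. Let $B$ be an induced subgraph of $G-X$ that is an edge or is $2$-connected, with $|V(B)|\leq |V(G)|-2$. Let $b\in V(B)$, and suppose that $D=V(B)\setminus\{b\}$ satisfies $y\notin D$ and $N(D)\subseteq X\cup\{b\}$. Suppose further that a positive integer $r$ and a non-empty set $U\subseteq D$ satisfy
\[
d_X(v)\leq r\ \text{ for }v\in U,\qquad d_X(v)\leq r-1\ \text{ for }v\in D\setminus U.
\]
Put $m=\max\{1,k+1-r\}$. Then $B$ contains each of the following:
\begin{enumerate}
\item[(i)] $m$ paths to $b$ that start at one and the same vertex of $U$, and whose lengths form a progression of size $m$;
\item[(ii)] $m$ paths to $b$ that start at vertices of $U$ and have a common last edge, and whose lengths form a progression of size $m$.
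\end{enumerate}
\end{lem}

\begin{proof}
Form $H$ from $B$ by adding a new vertex $z$ with neighbourhood $U$. Then $|V(H)|<|V(G)|$. In $H+bz$ the vertex $z$ has at least two neighbours in $B$, so $(H,b,z)$ is $2$-connected. A vertex of $U$ loses at most $r$ neighbours and gains $z$, while a vertex of $D\setminus U$ loses at most $r-1$ neighbours. Hence $(H,b,z)$ has minimum degree at least $\max\{2,k+2-r\}=m+1$.

By minimality, Theorem \ref{thm:rooted} holds for both $(H,b,z)$ and $(H,z,b)$, with $m$ in place of $k$. Deleting $z$ from the paths obtained for $(H,b,z)$ and reversing them gives (i). Deleting $z$ from the paths obtained for $(H,z,b)$ gives (ii).
\end{proof}

\begin{lem}\label{lem:cut}
If $X$ is good, then no vertex other than $y$ is a cut-vertex of $C_X$.
\end{lem}

\begin{proof}
Otherwise $C_X$ has an end-block $B$ with $y\notin V(B)$. Let $b$ be the cut-vertex of $C_X$ in $B$, and let $D=V(B)\setminus\{b\}$. Then $N(D)\subseteq X\cup\{b\}$, and $|V(B)|\leq |V(G)|-2$ because $B$ avoids $x$ and $y$. Put
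\[
r=\max_{v\in D}d_X(v),\qquad U=\{v\in D:d_X(v)=r\}.
\]
By \eqref{eq:two} we have $r\geq 1$. Lemma \ref{lem:ind}(i) gives a vertex $u\in U$ and paths in $B$ from $u$ to $b$ whose lengths form a progression of size at least $k+1-r$. As $X$ is good, $G[X\cup\{u\}]$ has paths from $x$ to $u$ whose lengths form a progression of size $r$.

Concatenate each path from $x$ to $u$ with each path from $u$ to $b$, and then with a fixed path from $b$ to $y$ in $C_X-D$. By Lemma \ref{lem:sum}, we obtain $k$ admissible paths from $x$ to $y$. Since $b\neq y$, they have a common last edge, a contradiction.
\end{proof}

\begin{lem}\label{lem:common}
Let $X$ be good with $|X|\geq 2$, let $D$ be the vertex set of a component of $C_X-y$, and let $L$ be a progression with $L\subseteq L_X(u)$ for some $u\in D$. Then there is a vertex $v\in D$ such that either $d_X(v)>|L|$, or $d_X(v)=|L|$ and $L\not\subseteq L_X(v)$.
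\end{lem}

\begin{proof}
Suppose not. The graph $B=G[D\cup\{y\}]$ is connected, and so is $B-y$. A cut-vertex of $B$ in $D$ would be a cut-vertex of $C_X$, so by Lemma \ref{lem:cut}, $B$ is an edge or is $2$-connected. Thus Lemma \ref{lem:ind} applies with
\[
b=y,\qquad r=|L|,\qquad U=\{v\in D:L\subseteq L_X(v)\}.
\]
Take the paths from $U$ to $y$ given by part (ii). Each of them can be extended back to $x$ through $X$, by a path of any prescribed length in $L$. By Lemma \ref{lem:sum}, this yields $k$ admissible paths from $x$ to $y$ with a common last edge, a contradiction.
\end{proof}

\subsection{The neighbourhood of $x$}
The set $\{x\}$ is good, and $G-x$ is connected. Hence Lemma \ref{lem:cut} shows that
\begin{equation}\label{eq:conn}
G-\{x,v\}\text{ is connected for every }v\in V(G)\setminus\{x,y\}.
\end{equation}

\begin{lem}\label{lem:triangle}
The vertex $x$ lies on no triangle.
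\end{lem}

\begin{proof}
Suppose that $xtux$ is a triangle. It avoids $y$, as $xy\notin E(G)$. Let $X=\{x,t\}$. Every common neighbour $v$ of $x$ and $t$ has $L_X(v)=\{1,2\}$, so $X$ is good. By \eqref{eq:conn}, $u$ lies in a component of $C_X-y$. This component and $L=\{1,2\}$ contradict Lemma \ref{lem:common}.
\end{proof}

\begin{lem}\label{lem:square}
The vertex $x$ lies on no $4$-cycle of $G-y$.
\end{lem}

\begin{proof}
Suppose that $xtaux$ is a $4$-cycle of $G-y$. By \eqref{eq:conn}, there is a path from $\{t,u\}$ to $y$ in $G-\{x,a\}$. Take a shortest one. By the symmetry between $t$ and $u$, we may assume that it starts at $u$, and so avoids $t$. Put
\[
X=\{x,t,a\},\qquad X'=\{x,t,a,u\}.
\]
Then $u\in V(C_X)$. By Lemma \ref{lem:triangle}, no neighbour of $x$ is adjacent to $t$ or $u$. So, up to exchanging $t$ and $u$ in the last row, the table below covers every vertex $v\neq y$ that lies outside one of these sets and has at least two neighbours in it.
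\[
\begin{array}{c|c|c|c}
\text{set} & \text{neighbours of $v$ in the set} & \text{paths from $x$ to $v$} & \text{lengths}\\ \hline
X\text{ or }X' & \{x,a\} & xv,\ xtav & 1,3\\
X & \{t,a\} & xtv,\ xtav & 2,3\\
X' & \{t,u\} & xtv,\ xuatv & 2,4\\
X' & \{t,a\}\text{ or }\{t,a,u\} & xtv,\ xtav,\ xuatv & 2,3,4
\end{array}
\]
In particular, both $X$ and $X'$ are good.

Apply Lemma \ref{lem:common} to $X$, with $L=\{1,3\}$ and the component of $C_X-y$ containing $u$. By the first two rows, this component has a vertex $v$ whose neighbours in $X$ are exactly $t$ and $a$. Since $u$ is adjacent to $x$, we have $v\neq u$. By Lemma \ref{lem:cut}, $C_X-u$ is connected, so $v$ lies in a component $D$ of $C_{X'}-y$.

Now let $L'=\{2,3,4\}$. By the table, $L'\subseteq L_{X'}(v)$. Moreover, every vertex $w$ of $D$ has $d_{X'}(w)\leq 3$, and equality implies $L'\subseteq L_{X'}(w)$. This contradicts Lemma \ref{lem:common} for $X'$, $D$ and $L'$.
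\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rooted}]
By Lemmas \ref{lem:triangle} and \ref{lem:square}, every vertex other than $x$ and $y$ has at most one neighbour in $N[x]$. Hence every set $X$ with $x\in X\subseteq N[x]$ is good.

Suppose first that $N(y)\not\subseteq N(x)$, and let $X=N[x]$. Then $|X|\geq 2$, and $C_X-y$ has a component $D$. By \eqref{eq:two}, some vertex of $D$ has a neighbour in $X$. Every such vertex $v$ has $d_X(v)=1$, and its neighbour in $X$ lies in $N(x)$, so $2\in L_X(v)$. This contradicts Lemma \ref{lem:common} with $L=\{2\}$.

Therefore $N(y)\subseteq N(x)$. Choose $w\in N(y)$ and let $X=N[x]\setminus\{w\}$. As $d_G(w)\geq k+1\geq 3$, the vertex $w$ has a neighbour $w'\notin\{x,y\}$, and $w'\notin X$ by Lemma \ref{lem:triangle}. But $w$ is the only neighbour of $y$ outside $X$, so $w$ separates $w'$ from $y$ in $C_X$. This contradicts Lemma \ref{lem:cut} and proves Theorem \ref{thm:rooted}, and with it Theorems \ref{thm:main} and \ref{thm:GHLM}.
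\end{proof}

\end{document}
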